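\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\br}{\boldsymbol{r}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bs}{\boldsymbol{s}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bq}{\boldsymbol{q}}
\newcommand{\bK}{\boldsymbol{K}}
\newcommand{\bk}{\boldsymbol{\kappa}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\zero}{\boldsymbol{0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The hyperbolic combinatorial Yamabe problem]{The hyperbolic combinatorial Yamabe problem on arbitrary triangulated 3-manifolds}
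\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ge and Hua proved that a triangulated closed 3-manifold with at least 23 tetrahedra at every vertex has a hyperbolic ball packing of zero combinatorial scalar curvature, but their packing may be virtual. We show that it is always real. We then remove the hypothesis on degrees. Among real and virtual packings, a hyperbolic one of zero curvature exists if and only if a Euclidean one of negative curvature exists, and if and only if finitely many local Yamabe invariants are negative. The solution is unique even when it is virtual, and the extended combinatorial Yamabe flow converges to it exponentially fast. When there is no solution, the flow still converges, and it collapses a set of vertices that does not depend on the initial data. The criterion and the description of the flow hold for every prescribed curvature with values in $(-2\pi,4\pi)$.
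\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Thurston \cite{Th} determined, by one inequality for each set of vertices, which curvatures are realized by circle packings on a triangulated surface. Chow and Luo \cite{CL} showed that the combinatorial Ricci flow finds these packings. In dimension three, Cooper and Rivin \cite{CR} attached a scalar curvature to ball packings, and Glickenstein \cite{G1,G2} introduced the corresponding Yamabe flow. The flow was continued through degenerate tetrahedra by Ge, Jiang and Shen \cite{GJS} in Euclidean geometry and by Ge and Hua \cite{GH} in hyperbolic geometry. Here we give a necessary and sufficient condition for the hyperbolic flow to reach a packing of zero curvature.

Throughout, $\T$ is a simplicial triangulation of a closed 3-manifold $M$, with vertex set $V=\{1,\dots,N\}$ and set of tetrahedra $\T_3$. The \emph{tetra-degree} $d_i$ is the number of tetrahedra containing $i$. A \emph{ball packing} is a vector $\br\in\R_+^N$, where $\R_+=(0,\infty)$. It gives the edge $\{ij\}$ the length $r_i+r_j$. Put $y_i=\coth r_i$. The lengths on $\tau\in\T_3$ are those of a non-degenerate hyperbolic tetrahedron exactly when
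\[
Q:=\Big(\sum_{i\in\tau}y_i\Big)^2-2\sum_{i\in\tau}y_i^2+4>0 .
\]
In this case $\tau$ is called \emph{real}, and $\alpha_{\tau,i}$ denotes its solid angle at $i$. Otherwise $\tau$ is called \emph{virtual}. A virtual tetrahedron has a unique vertex of least radius, which we call its \emph{small vertex}. One sets $\alpha_{\tau,i}=2\pi$ at that vertex and $\alpha_{\tau,i}=0$ at the other three. The packing is real if all its tetrahedra are real, and virtual otherwise. Its (extended) combinatorial scalar curvature is
\[
K_i=4\pi-\sum_{\tau\ni i}\alpha_{\tau,i}.
\]
The Euclidean quantities $\alpha^E_{\tau,i}$ and $K_i^E$ are defined in the same way, with $Q^E=(\sum r_i^{-1})^2-2\sum r_i^{-2}$ in place of $Q$. Unless stated otherwise, a packing is hyperbolic and is allowed to be virtual.

Given a target $\bk\in\R^N$, the extended combinatorial Yamabe flow is
\begin{equation}\label{eq:flow}
\frac{dr_i}{dt}=-(K_i-\kappa_i)\sinh r_i,\qquad i\in V.
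\end{equation}
The case of main interest is $\bk=\zero$, which was introduced in \cite{GH} to study the following problem.

\begin{problem}[Ge--Hua]
Which triangulations carry a hyperbolic ball packing with $\bK=\zero$?
\end{problem}

The main theorem of \cite{GH} states that a real or virtual solution exists if $d_i\ge23$ for all $i$, and that the flow converges exponentially fast \emph{provided} this solution is real. It is also shown there that if $d_i\le22$ for all $i$, then there is no solution and the flow tends to $\zero$. Under the first hypothesis, a real solution was obtained when all $d_i$ are equal. Later work has treated infinite triangulations \cite{Ji} and the rigidity of ideal packings \cite{HHL}. We know of no improvement of these existence results.

Our first theorem rules out the virtual alternative. Let $\sigma(t)$ be the solid angle of the hyperbolic tetrahedron with four radii equal to $t$. It decreases from $\alpha_0:=3\arccos\frac13-\pi\approx0.5513$ to $0$. For $d\ge23$ define $t_d$ by $\sigma(t_d)=4\pi/d$.

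\begin{theorem}\label{thm:real}
Suppose that $d_i\ge23$ for all $i$. Then exactly one ball packing has $\bK=\zero$, and this packing is real. Its radii lie between $t_{\min d_i}$ and $t_{\max d_i}$. The flow \eqref{eq:flow} with $\bk=\zero$ converges to it exponentially fast from any initial data. If all initial radii are at least $\frac12\log\frac43$, then the flow is real at all times.
\end{theorem}

To treat general triangulations we need some invariants. For a single tetrahedron let $U^E(\br)=\sum_{i=1}^4\alpha_i^Er_i$. For a non-empty set $I$ of its vertices and $\bv\in\R_+^I$, let
\begin{equation}\label{eq:UI}
U_I(\bv)=\lim_{R\to\infty}U^E(\bv,R\one),
\end{equation}
where the vertices outside $I$ receive the radius $R$. Thus the balls outside $I$ become half-spaces. For $\emptyset\ne A\subset V$ and $\bv\in\R_+^A$, put
\[
S_A(\bv)=\sum_{i\in A}(4\pi-\kappa_i)v_i-\sum_{\tau\cap A\neq\emptyset}U_{\tau\cap A}(\bv|_{\tau\cap A}).
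\]
The \emph{local Yamabe invariant} of $A$ is
\[
Y_{\bk}(A)=\inf\Big\{S_A(\bv):\ \bv\in\R_+^A,\ \sum_{i\in A}v_i=1\Big\}.
\]
It depends only on $\bk|_A$ and on the combinatorics of the tetrahedra meeting $A$. In particular $Y_{\zero}(V)=\inf\sum K_i^Er_i/\sum r_i$ is the infimum of the extended Euclidean functional studied in \cite{GJS}.

\begin{theorem}\label{thm:main}
Let $\T$ be any triangulation and let $\bk\in(-2\pi,4\pi)^N$. The following statements are equivalent.
\begin{enumerate}
\item Some hyperbolic ball packing has $K_i=\kappa_i$ for all $i$.
\item Some hyperbolic ball packing has $K_i\le\kappa_i$ for all $i$.
\item Some Euclidean ball packing has $K^E_i<\kappa_i$ for all $i$.
\item $Y_{\bk}(A)<0$ for every non-empty $A\subset V$.
\end{enumerate}
If they hold, then the packing in $(1)$ is unique, whether it is real or virtual, and every solution of \eqref{eq:flow} converges to it exponentially fast.
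\end{theorem}

Condition (3) mirrors the smooth fact that a conformal class contains a metric of constant negative scalar curvature as soon as it contains a metric of negative scalar curvature. The hypothesis $d_i\ge23$ says exactly that the constant Euclidean packing satisfies (3) with $\bk=\zero$. Condition (4) plays the role of Thurston's inequalities. It describes the image of $\bK$ inside $(-2\pi,4\pi)^N$, which bears on the hyperbolic version of a question raised in \cite[Section 1.2]{GJS}. The rigidity theorems in \cite{Xu} and \cite[Theorem 3.6]{GH} require at least one of the two packings to be real.

The flow can also be described when these conditions fail.

\begin{theorem}\label{thm:limit}
Let $\bk\in(-2\pi,4\pi)^N$. Every solution of \eqref{eq:flow} extends to $[0,\infty)$ and converges to a point of $[0,\infty)^N$. The set $Z=\{i:r_i(t)\to0\}$ is independent of the initial data. Moreover:
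\begin{enumerate}
\item $Z=\emptyset$ if and only if the conditions of Theorem \ref{thm:main} hold;
\item if $Z\ne\emptyset$, then $Y_{\bk}(Z)\ge0$;
\item $Z=V$ if and only if $Y_{\bk}(V)\ge0$.
\end{enumerate}
\end{theorem}

The invariants can be estimated by counting tetrahedra. For $i\in A$ define
\[
\delta_A(i)=\sum_{\tau\ni i}w_{|\tau\cap A|},\qquad (w_1,w_2,w_3,w_4)=\Big(2\pi,\ \pi,\ \frac\pi3,\ \alpha_0\Big).
\]

\begin{corollary}\label{cor:comb}
Consider the equation $\bK=\zero$.
\begin{enumerate}
\item It is solvable if, for every non-empty $A$, the average of $\delta_A$ over $A$ exceeds $4\pi$.
\item It is not solvable if, for some non-empty $A$, we have $\delta_A\le4\pi$ on $A$.
\item It is solvable if all $d_i\ge22$ and the vertices of tetra-degree $22$ can be matched with distinct neighbours of larger tetra-degree.
\end{enumerate}
\end{corollary}

We have $\delta_A(i)\ge\alpha_0d_i$, with equality for $A=V$, and $22<4\pi/\alpha_0<23$. So (1) and (2) contain the existence and non-existence statements of \cite{GH}.

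\begin{remark}
Virtual packings cannot be excluded from Theorem \ref{thm:main}: Proposition \ref{prop:example} gives triangulations of $S^3$ whose only zero-curvature packing is virtual. We leave two questions open. We have no combinatorial test for the solution to be real on a general triangulation. And for connected $M$ and $\bk=\zero$, we do not know whether the single inequality $Y_{\zero}(V)<0$ implies all the others in Theorem \ref{thm:main}(4).
\end{remark}

Several ideas are borrowed. The convex functional is that of Cooper and Rivin \cite{CR,Ri}, as extended in \cite{Xu,GH}. Proving existence by keeping a minimizer away from the boundary is familiar from the variational theory of circle packings \cite{CdV}. Our Lyapunov function is the Bregman distance used for gradient flows in \cite{ABB}. Degenerate limits of flows on surfaces were studied in \cite{Ta,HLTZZ}. Degree bounds were used in \cite{FGH} to confine a different flow to non-degenerate metrics. The main new ingredients are a formula for the derivative of the functional at the boundary of the orthant (Lemma \ref{lem:face}) and two uses of Euler's formula in vertex links.

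In Section \ref{sec:tet} we study a single tetrahedron. Section \ref{sec:global} treats the functional and the flow on a triangulation. The main theorems are proved in Section \ref{sec:proofs}, and the Appendix contains the example.

\section{Geometry of a single tetrahedron}\label{sec:tet}

In this section $\br\in\R_+^4$, $\{i,j,k,l\}=\{1,2,3,4\}$, and we omit $\tau$ from the notation.

\subsection{Known facts}
We use the following results. Numbers refer to the arXiv version of \cite{GH}.

\begin{enumerate}[(F1)]
\item The tetrahedron is virtual with small vertex $i$ if and only if
\[
y_i\ge y_j+y_k+y_l+2\sqrt{y_jy_k+y_ky_l+y_ly_j+1}.
\]
These four closed sets are disjoint, and their union is $\{Q\le0\}$ \cite[Propositions 2.6 and 2.7]{GH}.
\item There is a $C^1$ concave function $U$ on $\R_+^4$ with $\nabla U=\ba$. On $\{Q>0\}$ it is smooth and its Hessian is negative definite. See \cite{Ri} and \cite[Lemma 2.13 and Appendix]{GH}; the sign is misprinted in Lemma 2.2 there.
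\item On $\{Q>0\}$, the derivative $\partial\alpha_i/\partial r_j$ is a positive multiple of
\[
2-(y_k-y_l)^2+2y_iy_j+(y_i+y_j)(y_k+y_l)
\]
\cite[Section 2.1]{GH}.
\item With $y=\coth t$, we have $\sigma(t)=3\arccos\dfrac{y^2+1}{3y^2+1}-\pi$ \cite[proof of Proposition 2.5]{GH}.
\item The Euclidean angles $\alpha_i^E$ are continuous on $\R_+^4$ \cite{G2,Xu,GJS}.
\end{enumerate}

Note that $0\le\alpha_i\le2\pi$ and $0\le\alpha_i^E\le2\pi$.

\subsection{Comparison of solid angles}
The first inequality in part (b) below is \cite[Theorem 2.15]{GH}. The second sharpens \cite[Theorem 2.16]{GH}.

\begin{lemma}\label{lem:compare}
\begin{enumerate}[(a)]
\item If $r_k=r_l$, then $\alpha_i$ is non-decreasing in $r_j$.
\item If $r_i$ is a least radius, then $\alpha_i\ge\sigma(r_i)$. If $r_i$ is a greatest radius, then $\alpha_i\le\sigma(r_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
On a closed segment in $\R^4_+$ the function $Q$ is analytic, so the virtual part of the segment is a finite union of points and intervals. On each of these $\alpha_i$ is constant, and $\alpha_i$ is continuous. Hence monotonicity of $\alpha_i$ along a segment can be checked on the real part.

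By (F3), $\partial\alpha_i/\partial r_j>0$ if $r_k=r_l$, or if one of $r_i,r_j$ is a least radius. This gives (a). If $r_i$ is least, decrease the other radii linearly to $r_i$. This does not increase $\alpha_i$. If $r_i$ is greatest, follow the path $s\mapsto(\max\{r_m,s\})_{m=1}^4$ for $\min_m r_m\le s\le r_i$. Only least radii move along it, so $\alpha_i$ does not decrease.
\end{proof}

\subsection{The functional near the boundary}
The function $U$ is Lipschitz, so it extends continuously to $[0,\infty)^4$. We normalize it by $U(\zero)=0$.

\begin{lemma}\label{lem:U}
The function $U$ is non-decreasing in each variable, satisfies $0\le U\le2\pi\min_i r_i$, and is $o(|\br|)$ as $|\br|\to\infty$.
\end{lemma}

\begin{proof}
Monotonicity follows from $\nabla U=\ba$. Near a point with $r_i=0$ and $r_j,r_k,r_l>0$, all tetrahedra are virtual with small vertex $i$, so $U-2\pi r_i$ is constant there. Hence $U$ is constant on the face $\{r_i=0\}$, and the constant is $U(\zero)=0$. Integrating $0\le\alpha_i\le2\pi$ from this face gives the bounds. Finally, for $t=\max_ir_i$ we have $U(\br)\le U(t\one)=4\int_0^t\sigma=o(t)$.
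\end{proof}

\begin{lemma}\label{lem:UE}
As $t$ decreases to $0$, the quotient $U(t\br)/t$ increases to $U^E(\br)$. The function $U^E$ is $C^1$, concave and homogeneous of degree one, with $\nabla U^E=\ba^E$ and $U\le U^E\le2\pi\min_ir_i$.
\end{lemma}

\begin{proof}
The quotient is monotone by concavity and bounded by Lemma \ref{lem:U}. Its limit $W$ is concave and homogeneous, and $U\le W\le2\pi\min_ir_i$. The gradient of $\br\mapsto U(t\br)/t$ is $\ba(t\br)$.

We have $t^2Q(t\br)\to Q^E(\br)$. If $Q^E(\br)>0$, the hyperbolic tetrahedra with radii $t\br$ converge after rescaling to the Euclidean one. If $Q^E(\br)<0$, they are eventually virtual with the same small vertex. So $\ba(t\br)\to\ba^E(\br)$ boundedly and almost everywhere. Thus $\ba^E$ is the distributional gradient of $W$, and $W$ is $C^1$ by (F5). Euler's identity gives $W=U^E$.
\end{proof}

In particular, $U^E$ extends continuously by zero to the boundary of the orthant, and the limit \eqref{eq:UI} is increasing and finite. Moreover
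\[
U_I(\bv)\ge U^E\big((\min_iv_i)\one\big)>0 .
\]

The next lemma is the key point. It shows that the derivative of $U$ off a face of the orthant depends neither on the base point nor on the background geometry.

\begin{lemma}\label{lem:face}
Let $\emptyset\ne I\subset\{1,2,3,4\}$, $\bv\in\R_+^I$ and $\bs\in\R_+^{I^c}$. Let $G$ be either $U$ or $U^E$. Then
\begin{align}
\lim_{t\downarrow0}\frac{G(t\bv,\bs)}t&=U_I(\bv),\label{eq:der}\\
\sum_{i\in I}v_i\,\partial_iG(\bv,\bs)&\le U_I(\bv).\label{eq:ineq}
\end{align}
For $G=U$, equality in \eqref{eq:ineq} is possible only if $(\bv,\bs)$ is virtual and its small vertex lies in $I$.
\end{lemma}

\begin{proof}
Fix $R>0$. For small $t$, monotonicity and Lemma \ref{lem:UE} give
\[
\frac{U(t\bv,tR\one)}t\le\frac{G(t\bv,\bs)}t\le U^E(\bv,\bs/t)\le U_I(\bv).
\]
Letting $t\to0$ and then $R\to\infty$ proves \eqref{eq:der}.

The function $g(t)=G(t\bv,\bs)$ is concave, so $g'(1)\le g'(0+)$. This is \eqref{eq:ineq}. Now let $G=U$. If $(\bv,\bs)$ is real, then $g$ is strictly concave near $1$ and the inequality is strict. If $(\bv,\bs)$ is virtual with small vertex outside $I$, then $g'(1)=0<U_I(\bv)$.
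\end{proof}

\begin{lemma}\label{lem:weights}
We have $U_I(\bv)\le w_{|I|}\sum_{i\in I}v_i$, with equality for constant $\bv$.
\end{lemma}

\begin{proof}
Let $n=|I|$. Since $U_I$ is concave, symmetric and homogeneous, it suffices to show that $U_I(\one)=nw_n$. This is clear for $n=4$.

For $n<4$, let $a(R)$ and $b(R)$ be the Euclidean solid angles of $(\one,R\one)$ at the vertices of radius $1$ and $R$ respectively. The function $f(R)=U^E(\one,R\one)$ is concave, increasing and bounded, so $(4-n)Rb(R)=Rf'(R)\to0$. Hence $U_I(\one)=n\lim a(R)$.

For $n=1$ the tetrahedron is eventually virtual, and $a(R)=2\pi$. For $n=3$ it converges to a right prism over an equilateral triangle, so $a(R)\to\frac\pi3+\frac\pi2+\frac\pi2-\pi=\frac\pi3$. For $n=2$ the opposite edges of lengths $2$ and $2R$ are perpendicular and at distance $\sqrt{2R}$, so their dihedral angles tend to $\pi$ and $0$. The difference of these two angles is $a(R)-b(R)$, and therefore $a(R)\to\pi$.
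\end{proof}

\section{The functional and the flow on a triangulation}\label{sec:global}

Fix $\bk\in(-2\pi,4\pi)^N$. On $[0,\infty)^N$ define
\[
S(\br)=\sum_{i\in V}(4\pi-\kappa_i)r_i-\sum_{\tau\in\T_3}U(\br|_\tau),
\]
and define $S^E$ in the same way using $U^E$. Both functions are convex and Lipschitz. On $\R_+^N$ we have
\[
\nabla S=\bK-\bk,\qquad\nabla S^E=\bK^E-\bk,\qquad S\ge S^E=S_V .
\]
By Lemma \ref{lem:U}, $S(\br)\to\infty$ as $|\br|\to\infty$, so $S$ attains its minimum on $[0,\infty)^N$. The solutions of $\bK=\bk$ are exactly the minimizers that lie in $\R_+^N$.

\subsection{Virtual tetrahedra around a vertex}
The link of a vertex $i$ is a triangulated 2-sphere. If it has $n_i$ vertices, Euler's formula gives
\begin{equation}\label{eq:euler}
d_i=2n_i-4 .
\end{equation}

\begin{lemma}\label{lem:count}
Suppose that all tetrahedra containing $i$ are virtual. Then some vertex $j$ is the small vertex of at least three of them. In particular $K_j\le-2\pi$.
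\end{lemma}

\begin{proof}
List $i$ and its $n_i$ neighbours in order of non-increasing radius. The small vertex of a tetrahedron comes after its other three vertices. So the first three vertices in the list are small in none of the $d_i$ tetrahedra, and the fourth is small in at most one. If each of the remaining $n_i-3$ vertices were small in at most two, we would have $d_i\le1+2(n_i-3)=2n_i-5$. This contradicts \eqref{eq:euler}.
\end{proof}

\begin{proposition}\label{prop:unique}
Suppose that $\bK(\bp)=\bk$. Then there is $c>0$ such that
\begin{equation}\label{eq:strong}
\langle\bK(\br)-\bk,\br-\bp\rangle\ge c|\br-\bp|^2
\end{equation}
for all $\br$ near $\bp$. No other ball packing has curvature $\bk$.
\end{proposition}

\begin{proof}
The left side of \eqref{eq:strong} is the sum over $\tau\in\T_3$ of the terms
\[
-\big\langle\nabla U(\br|_\tau)-\nabla U(\bp|_\tau),\,(\br-\bp)|_\tau\big\rangle .
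\]
Each term is non-negative by concavity. If $\tau$ is real at $\bp$, then by (F2) its term is at least $c_\tau|(\br-\bp)|_\tau|^2$ near $\bp$, for some $c_\tau>0$. Since all $\kappa_j>-2\pi$, Lemma \ref{lem:count} shows that every vertex lies in such a tetrahedron. This proves \eqref{eq:strong}. Thus $\bp$ is an isolated point of the convex set of minimizers of $S$ in $\R_+^N$, and so it is the only one.
\end{proof}

\subsection{Local Yamabe invariants}

\begin{lemma}\label{lem:boundary}
Let $\bp$ minimize either $S$ or $S^E+\frac12|\cdot|^2$ on $[0,\infty)^N$. If $A=\{i:p_i=0\}$ is non-empty, then $Y_{\bk}(A)\ge0$.
\end{lemma}

\begin{proof}
Take $\bv\in\R_+^A$, extend it by zero, and move from $\bp$ to $\bp+t\bv$. Tetrahedra that miss $A$ do not change. On the others, $U$ and $U^E$ vanish at $t=0$, and their derivatives are given by \eqref{eq:der}. Also $\langle\bp,\bv\rangle=0$. So for either functional the right derivative at $t=0$ equals $S_A(\bv)$. It is non-negative because $\bp$ is a minimizer.
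\end{proof}

\begin{lemma}\label{lem:sub}
Suppose that $K_i(\br)\le\kappa_i$ for all $i$, or that $K^E_i(\br)<\kappa_i$ for all $i$. Then $S_A(\br|_A)<0$ for every non-empty $A$.
\end{lemma}

\begin{proof}
Summing \eqref{eq:ineq} over the tetrahedra that meet $A$ gives
\[
S_A(\br|_A)\le\sum_{i\in A}(K_i-\kappa_i)r_i,\qquad S_A(\br|_A)\le\sum_{i\in A}(K^E_i-\kappa_i)r_i .
\]
This settles the Euclidean case. In the hyperbolic case, suppose that $S_A(\br|_A)=0$. Then $K_i=\kappa_i$ on $A$. By Lemma \ref{lem:face}, every tetrahedron meeting $A$ is virtual and has its small vertex in $A$. Applying Lemma \ref{lem:count} at any vertex of $A$, we find $j\in A$ with $K_j\le-2\pi<\kappa_j$, a contradiction.
\end{proof}

\subsection{Convergence of the flow}

\begin{proposition}\label{prop:flow}
Every solution of \eqref{eq:flow} extends to $[0,\infty)$ and converges to a minimizer $\bq$ of $S$. We have $q_i=0$ if and only if every minimizer of $S$ vanishes at $i$. If $\bq\in\R_+^N$, the convergence is exponentially fast.
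\end{proposition}

\begin{proof}
Along the flow, $\frac{d}{dt}S=-\sum_i(K_i-\kappa_i)^2\sinh r_i\le0$, so the radii stay bounded. The derivative of $\log\tanh(r_i/2)$ is $\kappa_i-K_i$, which is bounded, so no radius reaches $0$ in finite time. By Peano's theorem the solution extends to $[0,\infty)$.

For a minimizer $\bp$ of $S$, put
\[
D_{\bp}(\br)=\sum_{i\in V}\int_{p_i}^{r_i}\frac{x-p_i}{\sinh x}\,dx .
\]
This is finite even if some $p_i$ vanish, and it tends to $0$ as $\br\to\bp$. On bounded sets it is at least a positive multiple of $|\br-\bp|^2$. By convexity of $S$,
\begin{equation}\label{eq:bregman}
\frac{d}{dt}D_{\bp}(\br(t))=-\langle\bK(\br)-\bk,\br-\bp\rangle\le\min S-S(\br(t))\le0 .
\end{equation}
Hence the non-increasing function $S(\br(t))-\min S$ is integrable, and so it tends to $0$.

Choose $s_n\to\infty$ such that $\br(s_n)$ converges to some $\bq$. Then $\bq$ is a minimizer, and $D_{\bq}(\br(s_n))\to0$. Applying \eqref{eq:bregman} with $\bp=\bq$ gives $D_{\bq}(\br(t))\to0$, so $\br(t)\to\bq$.

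If some minimizer $\bp$ has $p_i>0$, then $D_{\bp}(\br)\to\infty$ as $r_i\to0$. So \eqref{eq:bregman} forces $q_i>0$. The converse is trivial, since $\bq$ is a minimizer.

Finally, suppose that $\bq\in\R_+^N$. Then $D_{\bq}(\br)$ is comparable to $|\br-\bq|^2$ near $\bq$. By \eqref{eq:strong} and \eqref{eq:bregman}, there is $c'>0$ with $\frac{d}{dt}D_{\bq}\le-c'D_{\bq}$ for large $t$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Arbitrary triangulations}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (1) implies (2). By Lemma \ref{lem:sub}, each of (2) and (3) implies (4).

Assume (4). By Lemma \ref{lem:boundary}, a minimizer of $S$ has no zero coordinate. It therefore solves $\bK=\bk$, which gives (1). The function $S^E+\frac12|\cdot|^2$ also attains its minimum on $[0,\infty)^N$, since $S^E$ is Lipschitz. By the same lemma a minimizer $\bp$ lies in $\R_+^N$. There $K_i^E(\bp)-\kappa_i=-p_i<0$, which gives (3).

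Uniqueness is Proposition \ref{prop:unique}. If (1) holds, then $S$ has a minimizer with no zero coordinate. By Proposition \ref{prop:flow}, every solution of the flow converges exponentially fast to a minimizer in $\R_+^N$, which must be the packing in (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
By Proposition \ref{prop:flow}, the flow converges to a minimizer $\bq$ of $S$, and the zero set $Z$ of $\bq$ is independent of the initial data. Part (2) is Lemma \ref{lem:boundary}. If $Z=\emptyset$, then $\bK(\bq)=\bk$. If $Z\neq\emptyset$, then by part (2) the last condition of Theorem \ref{thm:main} fails. This proves part (1). One direction of part (3) is a special case of part (2).

For the other direction, suppose that $Y_{\bk}(V)\ge0$ and $\bq\ne\zero$. Then $S\ge S^E\ge0$ and $S(\zero)=0$, so the convex function $t\mapsto S(t\bq)$ vanishes on $[0,1]$. Hence each of the concave functions $t\mapsto U(t\bq|_\tau)$ is affine on $[0,1]$. By (F2), every tetrahedron on which $\bq$ is positive is virtual.

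Let $q_i>0$ be a greatest coordinate of $\bq$. Then $i$ is not the small vertex of any of these tetrahedra, so their angles at $i$ vanish. On all other tetrahedra, $U$ remains zero when $q_i$ varies. Therefore $\partial_iS(\bq)=4\pi-\kappa_i>0$, which contradicts the minimality of $\bq$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:comb}]
Take $\bk=\zero$. By Lemma \ref{lem:weights},
\[
S_A(\bv)\ge\sum_{i\in A}(4\pi-\delta_A(i))v_i,
\]
with equality for constant $\bv$. Hence
\[
4\pi-\max_{i\in A}\delta_A(i)\ \le\ Y_{\zero}(A)\ \le\ 4\pi-\frac1{|A|}\sum_{i\in A}\delta_A(i).
\]
Parts (1) and (2) now follow from Theorem \ref{thm:main}.

For (3) we check the hypothesis of (1). Divide $A$ into the matched pairs contained in $A$ and single vertices. By \eqref{eq:euler}, a tetra-degree larger than $22$ is at least $24$. So a pair contributes at least $46\alpha_0>8\pi$ to $\sum_A\delta_A$, and a single vertex of tetra-degree larger than $22$ contributes at least $24\alpha_0>4\pi$. A single vertex of tetra-degree $22$ has its partner outside $A$. At least three tetrahedra contain the edge to that partner, and each of them has weight at least $\pi/3$. So this vertex contributes at least $19\alpha_0+\pi>4\pi$.
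\end{proof}

\subsection{Triangulations with all tetra-degrees at least 23}

\begin{proof}[Proof of Theorem \ref{thm:real}]
The constant Euclidean packing has $K_i^E=4\pi-d_i\alpha_0<0$. By Theorem \ref{thm:main} there is a unique packing $\bp$ with $\bK(\bp)=\zero$, and it attracts the flow exponentially fast.

Apply Lemma \ref{lem:compare}(b) at a vertex $i$ of least radius and at a vertex $j$ of greatest radius. We get
\[
d_i\,\sigma(p_i)\le4\pi\le d_j\,\sigma(p_j).
\]
Since $\sigma$ is decreasing, this gives the stated bounds on the radii. By \eqref{eq:euler} every tetra-degree is even, and hence at least $24$. So all radii of $\bp$ are at least $t_{24}$.

Let $t_*=\frac12\log\frac43$, so that $\coth t_*=7$. Since all $y_m>1$, (F1) shows that the small vertex $m$ of a virtual tetrahedron has $y_m>3+2\sqrt4=7$. Thus \emph{a packing with all radii at least $t_*$ is real}.

It remains to check that $t_{24}>t_*$, that is, $\sigma(t_*)>\pi/6$. By (F4), this is the inequality
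\[
\frac{25}{74}<\cos\frac{7\pi}{18}=\sin\frac\pi9 .
\]
The function $3x-4x^3$ is increasing on $[0,\frac12]$. It equals $\sqrt3/2>0.866$ at $x=\sin\frac\pi9$, and it equals $0.862784$ at $x=0.34$. Hence $\sin\frac\pi9>0.34>\frac{25}{74}$, and $\bp$ is real.

Finally, consider a solution of the flow. Whenever the least radius is smaller than $t_{24}$, every vertex $i$ attaining it has $K_i\le4\pi-24\sigma(r_i)<0$, and so $r_i'>0$. Therefore
\[
\min_ir_i(t)\ge\min\big\{\min_ir_i(0),\,t_{24}\big\}\qquad\text{for all }t\ge0 .
\]
This proves the last assertion.
\end{proof}

\begin{remark}
The parity of $d_i$ is essential to this argument, since $t_{23}\approx0.084$, $t_*\approx0.144$ and $t_{24}\approx0.202$. Both bounds on the radii are attained when all tetra-degrees are equal.
\end{remark}

\section{Appendix: a virtual solution}

For $m\ge2$, let $\T^m$ be the boundary of the join of a triangle $u_1u_2u_3$ and a path $z_1\cdots z_m$. It is a triangulation of $S^3$. Its tetrahedra are $\{u_1u_2u_3z_1\}$, $\{u_1u_2u_3z_m\}$, and $\{z_nz_{n+1}u_ju_k\}$ for $1\le n<m$ and $j<k$.

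\begin{proposition}\label{prop:example}
For large $m$, the triangulation $\T^m$ has exactly one ball packing with $\bK=\zero$, and this packing is virtual.
\end{proposition}

\begin{proof}
Give each $u_j$ the Euclidean radius $1$ and each $z_n$ the radius $\epsilon$. By the proof of Lemma \ref{lem:weights}, as $\epsilon\to0$ the total angle at $z_n$ tends to $6\pi$ if $1<n<m$, and to $5\pi$ otherwise. Fix $\epsilon$ so that these angles exceed $4\pi$. The Euclidean tetrahedron $(\epsilon,\epsilon,1,1)$ is real, and each $u_j$ lies in $2(m-1)$ copies of it. So all $K^E_i$ are negative for large $m$, and Theorem \ref{thm:main} gives a unique solution. By symmetry and uniqueness, $u_1,u_2,u_3$ have a common radius $R$ in this solution.

Suppose that the solution is real. Let $x$ be the greatest of the radii of $z_1,\dots,z_m$, attained at $z_n$. Applying (F1) to $\{u_1u_2u_3z_1\}$ gives
\[
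\coth x<3\coth R+2\sqrt{3\coth^2R+1}<7\coth R,
\]
so $\tanh R<7\tanh x$.

The hyperbolic tetrahedron with radii $(x,x,R,R)$ is real, because $Q=8\coth x\coth R+4>0$. Let $\theta$ be its solid angle at a vertex of radius $x$. We claim that $\theta<2\pi/3$.

Let $h$ be the distance between its edges of lengths $2x$ and $2R$. Then $\cosh(x+R)=\cosh x\cosh h\cosh R$, that is, $\cosh h=1+\tanh x\tanh R$. The dihedral angle $\beta$ at the edge of length $2x$ therefore satisfies
\[
\tan^2\frac\beta2=\frac{\tanh^2R}{\sinh^2h}\le\frac{\tanh R}{2\tanh x}<\frac72<\tan^2\frac{3\pi}8 .
\]
The base angle $\gamma$ of the isosceles face with radii $(x,x,R)$ satisfies
\[
\cos\gamma=\frac{\tanh x}{\tanh(x+R)}\ge\frac{\tanh x}{\tanh x+\tanh R}>\frac18 .
\]
Now $\theta$ is the area of a spherical triangle in which two sides of length $\gamma<\pi/2$ enclose the angle $\beta$. This triangle lies in a sector of radius $\gamma$ and angle $\beta$. Hence
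\[
\theta\le\beta(1-\cos\gamma)<\frac{3\pi}4\cdot\frac78<\frac{2\pi}3 .
\]

By Lemma \ref{lem:compare}(a), each tetrahedron $\{z_nz_{n\pm1}u_ju_k\}$ has angle at most $\theta$ at $z_n$. So the total angle at $z_n$ is at most $6\theta$ if $1<n<m$, and at most $3\theta+2\pi$ otherwise. In both cases it is less than $4\pi$, which contradicts $\bK=\zero$.
\end{proof}

\end{document}
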